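\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Llim}{\mathcal{L}\mbox{-}\lim_{\eps\downarrow0}}

\title{The Scaling Limits of a Financial Market with Inert Investors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
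\maketitle

\begin{abstract}
We determine the scaling limits of the market model of Bayraktar, Horst and Sircar, in which the orders of $N$ investors follow independent stationary semi-Markov processes running at speed $1/\eps$. We let $N$ depend on $\eps$ in an arbitrary way, and assume only irreducibility, finite mean sojourn times and nondegeneracy. The order imbalance converges to a fractional Brownian motion with index $H\in(\frac12,1)$ if and only if one explicit tail function is regularly varying with index $2H-3$ and $N$ grows faster than an explicit threshold. Every possible limit, under any normalization, is a L\'evy process, a random straight line, a fractional Brownian motion, or a combination of Telecom processes. We prove functional limit theorems for the log price above, at and below the threshold, and we find the sharp regularity exponents for the size of trades in the fractional case.
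\end{abstract}

\section{Introduction and Motivation}

We give a necessary and sufficient condition for a market of inert investors to generate a price driven by fractional Brownian motion, and we describe what such a market generates when the condition fails. The number of investors and the speed of trading vary simultaneously, and nothing is assumed in advance about the tails of the investors' waiting times beyond a finite mean.

\subsection{Market Models with Inert Investors}

Bayraktar, Horst and Sircar \cite{BHS} model an investor's order rate by a stationary semi-Markov process on a finite set containing an inactive state $0$. Orders are multiplied by a common trade size $\Psi$ and move the log price. Their main result, Theorem 2.1 in \cite{BHS}, lets the number $N$ of investors tend to infinity first, and the time scale $\eps$ tend to zero afterwards. The normalized log price then converges to $c\int\Psi\,dB^H$, where $B^H$ is a fractional Brownian motion. A model with feedback from prices to orders is studied in \cite{BHS2}.

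That theorem assumes that inactive periods have a tail $t^{-\alpha}L(t)$, with $1<\alpha<2$ and $L$ slowly varying, and that the other sojourn times have tails $o(t^{-\alpha-1}L(t))$. It also requires bounded continuous densities, positive transition probabilities between all distinct states, and a sign condition involving the mean order rate. The process $\Psi$ is a continuous semimartingale satisfying moment conditions. Since the limit is iterated, the theorem does not say how large a market must be for the approximation to hold.

\subsection{Superpositions of Heavy-Tailed Sources}

For two states and $\Psi\equiv1$ this is the on/off model of network traffic, whose iterated limits were found by Taqqu, Willinger and Sherman \cite{TWS}. Mikosch et al.\ \cite{MRRS} took the limits simultaneously. They obtained fractional Brownian motion when the number of sources grows fast, and a stable L\'evy process, in finite dimensional distributions, when it grows slowly. A third limit, the (intermediate) Telecom process, was found by Gaigalas and Kaj \cite{GK} for renewal processes; see also \cite{KT}. Dombry and Kaj \cite{DK} obtained it for on/off sources, and note that their method does not cover on and off periods with the same tail index. General marked point processes are treated in \cite{MS}.

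The closest earlier work is that of Leipus, Pilipauskait\.e and Surgailis \cite{LPS}. They give sufficient conditions for the three limits, in finite dimensional distributions, for bounded regenerative inputs with pure power tails and $N$ a power of the time scale. They leave the intermediate limit open when the reward over a cycle has the same tail index as the length of the cycle. Converse results at the level of second moments are due to Daley \cite{Daley} and to Daley, Rolski and Vesilo \cite{DRV}. Convergence to a stable process in the $M_1$ topology is known for related fluid models \cite{RvdB,Whitt}, and a Brownian limit for a single semi-Markov process is proved in \cite{PC}.

\subsection{Mathematical Contributions}

The limit theorems for semi-Markov and on/off sources just described give sufficient conditions. Our Theorem \ref{thm1} characterizes convergence to fractional Brownian motion, and Theorem \ref{thm3} classifies all limits. Regular variation is a conclusion of these theorems: it is forced by any limit other than a L\'evy process or a straight line. To our knowledge these converse statements are new even for on/off sources.

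In the direct part we remove the assumptions of \cite{BHS} on densities, on the transition matrix beyond irreducibility, on the sign of the mean and on the individual tails. The trade size need not be a semimartingale, and the exponents in our conditions on it cannot be improved. Theorem \ref{thm2} gives functional limits at and below the threshold. It allows several states with equally heavy tails, so it covers the case excluded in \cite{DK} and, for semi-Markov inputs, the case left open in \cite{LPS}.

The proofs use no key renewal theorem. When the normalization is bounded below, we use a formula for cumulants that holds for all sojourn distributions. It comes from a martingale approximation in the manner of Gordin \cite{Gordin}. When the normalization tends to zero, we pool the sojourns of all investors into finitely many random walks. A similar pooling is used for one-dimensional distributions in \cite{DK}.

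Section \ref{sec-model} describes the model and states the results. Section \ref{sec-limit} treats the case $\Psi\equiv1$, and Section \ref{sec-int} passes to integrals. The standard results that we use are stated in the appendix as (T1)--(T9).

\section{The microeconomic setup and the main results}\label{sec-model}

There are $N=N(\eps)$ agents, where $\eps\mapsto N(\eps)\in\{1,2,\dots\}$ is an arbitrary function. Agent $a$ trades at the rate $\Psi_tx^a_{t/\eps}$ at time $t\in[0,1]$. The $x^a$ are independent copies of a stationary process $x$ with mean $\mu$. The trade size $\Psi$ is a measurable process that is independent of the agents and does not depend on $\eps$. The log price moves by the total order flow. After the drift $\mu N\int\Psi_s\,ds$ is removed, its change up to time $t$ is
\[
 \int_0^t\Psi_s\,dX^\eps_s,\qquad\mbox{where}\qquad
 X^\eps_t:=\sum_{a=1}^N\int_0^t(x^a_{s/\eps}-\mu)\,ds .
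\]

\subsection{The dynamics of individual behavior}

Let $(\xi_n,T_n)_{n\ge0}$ be a time-homogeneous Markov renewal process on a finite set $E\subset\re$, with $0=T_0<T_1<\cdots$. Put $\theta_n=T_{n+1}-T_n$ and $x_t=\xi_n$ for $T_n\le t<T_{n+1}$. The law of a sojourn time may depend on both the current and the next state. We write $\Prob_i$ for the law of the process started with a fresh sojourn in state $i$, and $\theta$ for the length of that sojourn. Let $P=(p_{ij})$ be the transition matrix of $(\xi_n)$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] The matrix $P$ is irreducible, with invariant distribution $\pi$.
\item[(ii)] The means $m_i=\E_i\theta$ are finite. We put
\[
 \lambda_i=\frac{\pi_i}{\sum_j\pi_jm_j},\qquad \mu=\sum_i i\,\lambda_im_i,\qquad f(i)=i-\mu .
\]
\item[(iii)] There is no function $g$ on $E$ such that $f(i)\theta=g(i)-g(\xi_1)$ $\Prob_i$-a.s.\ for every $i$.
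\end{enumerate}
\end{assumption}

This assumption is in force throughout. Part (iii) excludes only a degenerate case in which $\int_0^tf(x_s)\,ds$ stays bounded. It holds as soon as the sojourn time in some state $i\ne\mu$ is not a function of the next state. The agents follow the stationary law $\Prob^*$, under which
\[
 \Prob^*\{\xi_0=i,\ \xi_1=j,\ T_1\in dt\}=\lambda_i\,\Prob_i\{\theta>t,\ \xi_1=j\}\,dt .
\]

Since $\sum_i\pi_if(i)m_i=0$, we can fix a solution $g$ of the Poisson equation $g(i)-\sum_jp_{ij}g(j)=f(i)m_i$. Set
\[
 \zeta_n=f(\xi_n)\theta_n+g(\xi_{n+1})-g(\xi_n),\qquad \zeta=\zeta_0,\qquad
 \sigma^2=\sum_i\lambda_i\E_i\zeta^2 .
\]
Then $\E_i\zeta=0$ for all $i$, and $\sigma^2>0$ by (iii). Also, $\sigma^2<\infty$ exactly when $\E_i\theta^2<\infty$ for all $i\neq\mu$.

\subsection{An invariance principle and its converse}

The two quantities that govern the limit are
\[
 \Lambda(t):=\sum_{i\in E}\lambda_i(i-\mu)^2\,\Prob_i\{\theta>t\},
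 \qquad
 \kappa=\kappa(\eps):=\frac{N}{\eps}\,\Lambda\Big(\frac1\eps\Big).
\]
Up to constant factors, $\kappa$ is the expected number of sojourns outside the state $\mu$ that begin during the trading period and are longer than that period.

\begin{definition}
Let $\frac12<H<1$. The process $\Psi$ is \emph{$H$-admissible} if one of the following holds.
\begin{enumerate}
\item[(A1)] For some $q<1/(1-H)$, almost all paths of $\Psi$ have finite $q$-variation.
\item[(A2)] For some $p>1/H$, almost all paths of $\Psi$ lie in $L^p[0,1]$, and the law of the sojourn time in at least one state has a nonzero absolutely continuous part.
\end{enumerate}
\end{definition}

Every semimartingale satisfies (A1), since its paths have finite $q$-variation for all $q>2$ \cite{Lepingle}. We write $\mathcal{L}\mbox{-}\lim$ for convergence in law. Unless stated otherwise it takes place in $C[0,1]$. The limiting integrators are independent of $\Psi$, and the integrals are defined in Section \ref{sec-int}.

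\begin{theorem}\label{thm1}
Let $\frac12<H<1$ and $\alpha=3-2H$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some function $b(\eps)>0$, the finite dimensional distributions of $X^\eps/b(\eps)$ converge to those of $B^H$ as $\eps\downarrow0$.
\item[(b)] The function $\Lambda$ is regularly varying at infinity with index $-\alpha$, and $\kappa(\eps)\to\infty$.
\end{enumerate}
If they hold, then for every $H$-admissible $\Psi$,
\[
 \Llim\frac1{\sqrt{\kappa}}\int_0^\cdot\Psi_s\,dX^\eps_s=c\int_0^\cdot\Psi_s\,dB^H_s,
 \qquad c^2=\frac1{2H(1-H)(2H-1)} .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Under the hypotheses of \cite{BHS} we have $\mu\neq0$ and $\Lambda(t)\sim\lambda_0\mu^2t^{-\alpha}L(t)$. The fractional limit therefore holds exactly when $N\eps^{\alpha-1}L(1/\eps)\to\infty$. The iterated limit of \cite{BHS} follows. Indeed, for fixed $\eps$ the limit $N\to\infty$ exists by the central limit theorem, and one can choose $N(\eps)$ so large that the law is within $\eps$ of that limit in the Prokhorov metric.
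\item[(ii)] The individual tails in $\Lambda$ need not be regularly varying or comparable to each other. If $\mu\in E$, the tail in the state $\mu$ plays no role, however heavy it is.
\item[(iii)] The theorem is false with $q=1/(1-H)$ in (A1), even for continuous deterministic $\Psi$; see Example \ref{ex}. In (A2) the exponent $1/H$ cannot be lowered. The function $s^{-H}$ lies in $L^p$ for all $p<1/H$, but $\iint(st)^{-H}|s-t|^{2H-2}\,ds\,dt=\infty$ on $[0,1]^2$, so its integral against $B^H$ would have infinite variance.
\end{enumerate}
\end{remark}

\subsection{Smaller markets and the list of all limits}

We call the tails \emph{balanced} if the limits
\[
 w_i=\lim_{t\to\infty}\lambda_i\Prob_i\{\theta>t\}/\Lambda(t)\qquad(i\ne\mu)
\]
exist. Given $\kappa_0>0$ and $1<\alpha<2$, let $\tilde\Pi_i$, $i\neq\mu$, be independent compensated Poisson random measures on $\re\times(0,\infty)$ with intensities $\kappa_0w_i\,ds\,\alpha u^{-\alpha-1}du$. With $|\cdot|$ denoting length, put
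\[
 J_t=\sum_{i\ne\mu}f(i)\int\big|[s,s+u]\cap[0,t]\big|\ \tilde\Pi_i(ds,du).
\]
This is a linear combination of independent Telecom processes. Let $L_\alpha$ be the centered $\alpha$-stable L\'evy process whose L\'evy measure gives to $\{y:\pm y>u\}$ the mass $u^{-\alpha}\sum_{\pm f(i)>0}w_i|f(i)|^\alpha$.

\begin{theorem}\label{thm2}
In (i) and (ii), let $\Lambda$ be regularly varying with index $-\alpha$, where $1<\alpha<2$, let the tails be balanced, and put $H=(3-\alpha)/2$.
\begin{enumerate}
\item[(i)] If $\kappa\to\kappa_0\in(0,\infty)$ and $\Psi$ is $H$-admissible, then
\[
 \Llim\int_0^\cdot\Psi_s\,dX^\eps_s=\int_0^\cdot\Psi_s\,dJ_s .
\]
\item[(ii)] Suppose that $\kappa\to0$, and choose $\beta=\beta(\eps)$ with $N\eps^{-1}\Lambda(\beta)\to1$. If $\Psi$ is a continuous semimartingale, then in $D[0,1]$ with Skorohod's $M_1$ topology,
\[
 \Llim\frac1{\eps\beta}\int_0^\cdot\Psi_s\,dX^\eps_s=\int_0^\cdot\Psi_s\,dL_\alpha(s).
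\]
\item[(iii)] If $\sigma^2<\infty$ and $\Psi$ is a continuous semimartingale, then for every choice of $N(\eps)$,
\[
 \Llim\frac1{\sqrt{\eps N}}\int_0^\cdot\Psi_s\,dX^\eps_s=\sigma\int_0^\cdot\Psi_s\,dW_s,
\]
where $W$ is a standard Wiener process.
\end{enumerate}
\end{theorem}

Part (iii) settles the centered case $\mu=0$, which the theorem of \cite{BHS} omits. Under the tail assumptions of that paper the active periods have finite variance, so the limit is always Brownian.

The next theorem makes no assumption on the tails, on $N(\eps)$ or on the normalization.

\begin{theorem}\label{thm3}
Let $b(\eps)>0$, and suppose that the finite dimensional distributions of $X^\eps/b(\eps)$ converge to those of a process $Z$ as $\eps\downarrow0$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $Z$ has the finite dimensional distributions of a L\'evy process.
\item[(ii)] $Z_t=tZ_1$ almost surely, for each $t$.
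\item[(iii)] $\Lambda$ is regularly varying with index $-\alpha\in(-2,-1)$, $\kappa\to\infty$, and $Z$ is distributed as a positive multiple of $B^{(3-\alpha)/2}$.
\item[(iv)] $\Lambda$ is regularly varying with index $-\alpha\in(-2,-1)$, the tails are balanced, $\kappa\to\kappa_0\in(0,\infty)$, and $Z$ is distributed as a positive multiple of $J$.
\end{enumerate}
\end{theorem}

When $b(\eps)\to0$, Proposition \ref{prop-small} also gives a necessary and sufficient condition for convergence, in terms of sums of independent random variables.

\section{Limit theorems for semi-Markov processes}\label{sec-limit}

Write $\tau=1/\eps\geq1$ and $A(t)=\int_0^tf(x_s)\,ds$. A bar denotes a sum over the agents, so that $X^\eps_t=\bar A(\tau t)/\tau$. Expectations without a subscript refer to the stationary law. Constants $C$ do not depend on $\eps$ or $N$, and $u\asymp v$ means that $u/v$ is eventually bounded above and away from zero. Define
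\[
 r_i(t)=\E_i(\theta-t)^+,\qquad
 r(t)=\sum_i\lambda_if(i)^2r_i(t)=\int_t^\infty\Lambda,\qquad
 \rho(t)=\int_0^tr,\qquad v_\eps=\frac{N\rho(\tau)}{\tau}.
\]
The function $\rho$ is concave and positive on $(0,\infty)$, with $tr(t)\le\rho(t)=o(t)$. Moreover $r_i\le Cr$ for $i\ne\mu$, and $\rho(\infty)<\infty$ if and only if $\sigma^2<\infty$. Integration by parts gives
\begin{equation}\label{trunc}
 \sum_i\lambda_if(i)^2\E_i(\theta\wedge t)^2=2\rho(t)-2tr(t),\qquad
 \E\big[f(\xi_0)^2(T_1\wedge t)^2\big]=2\int_0^tur(u)\,du\le2t\rho(t).
\end{equation}

Let $K_i(s)$ count the $n\ge1$ with $T_n\le s$ and $\xi_n=i$. Put $K=\sum_iK_i$, and let $R_s=T_{K(s)+1}-s$ be the residual sojourn time. We use the following standard facts \cite{Cinlar}. The triple $(x_s,R_s,\xi_{K(s)+1})$ is stationary, and
\begin{equation}\label{residual}
 \Prob^*\{x_s=i,\ R_s>u\}=\lambda_ir_i(u).
\end{equation}
The points counted by $K_i$ form a stationary renewal process of intensity $\lambda_i$. Hence $K(s+1)-K(s)$ has moments of all orders that do not depend on $s$, and $K_i(s)/s\to\lambda_i$ in $L^1$. By averaging over the agents and by monotonicity,
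\begin{equation}\label{lln}
 \sup_{t\le1}\Big|\frac{\bar K_i(\tau t)}{N\tau}-\lambda_it\Big|\to0\quad\mbox{in probability, for any }N(\eps).
\end{equation}

\subsection{A representation for the cumulants}

For a step function $\varphi=\sum_lu_l\ind_{[0,t_l]}$ with $0<t_l\le1$, let $X^\eps(\varphi)=\sum_lu_lX^\eps_{t_l}$. For $s\in[0,1]^k$ let $\Delta(s)=\max_ls_l-\min_ls_l$. Under Lebesgue measure $\Delta$ has the density $k(k-1)(1-y)y^{k-2}$. Let $V(t)=\Var A(t)$.

\begin{lemma}\label{lem-cum}
\begin{enumerate}
\item[(i)] As $t\to\infty$, $V(t)\sim2\int_0^t\rho$ if $\rho(\infty)=\infty$, and $V(t)\sim\sigma^2t$ otherwise. In both cases $V(t)\asymp t\rho(t)$, so that $\Var X_1^\eps\asymp v_\eps$. Also $V(t)\le Ct\rho(t)$ for all $t>0$.
\item[(ii)] For $k\ge3$ the $k$-th cumulant satisfies
\begin{equation}\label{cum}
 \cum_kX^\eps(\varphi)=N\int_{[0,1]^k}\varphi(s_1)\cdots\varphi(s_k)\sum_i\lambda_if(i)^kr_i(\tau\Delta(s))\,ds+o(v_\eps)=O(v_\eps).
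\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A martingale.} Let $\mf_n=\sigma(\xi_l,T_l:l\le n)$. Let $D_0(t)$ be $f(\xi_0)(T_1\wedge t)$ minus its mean, and for $n\ge1$ put
\[
 D_n(t)=\ind_{\{T_n\le t\}}\Big(f(\xi_n)\big[\theta_n\wedge(t-T_n)+r_{\xi_n}(t-T_n)\big]+g(\xi_{n+1})-g(\xi_n)\Big).
\]
The Poisson equation gives $\E[D_n(t)\mid\mf_n]=0$ for $n\geq1$. Furthermore,
\[
 A(t)-\sum_{n\ge0}D_n(t)=\E[f(\xi_0)(T_1\wedge t)]-\sum_{n=1}^{K(t)}f(\xi_n)r_{\xi_n}(t-T_n)-g(\xi_{K(t)+1})+g(\xi_1).
\]
Group the $T_n$ in unit intervals. This shows that the right side has $L^p$ norm at most $C_p(1+\rho(t))$ for every $p\geq1$.

In the rest of the proof $\rho$ stands for $\rho(\tau)$, so that $\rho(1)\le\rho=o(\tau)$. Set
\[
 A=\sum_lu_lA(\tau t_l),\quad D_n=\sum_lu_lD_n(\tau t_l),\quad M=\sum_{n\geq0}D_n,\quad
 Y_n=f(\xi_n)\int_{T_n}^{T_{n+1}}\varphi(s/\tau)\,ds .
\]
Then $|A|$, $|Y_n|$ and $|D_n|$ are at most $C\tau$. We have $\|A-M\|_p\le C_p\rho$ and $|D_0-Y_0|\le C\rho$. For $n\ge1$, using (\ref{trunc}),
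\begin{equation}\label{DY}
 |D_n-Y_n|\le C\ind_{\{T_n\le\tau\}},\qquad \E[D_n^2\mid\mf_n]\le C\rho\,\ind_{\{T_n\le\tau\}}.
\end{equation}
A finite set of times lies in a single sojourn exactly when the residual time at its first point exceeds its range. So (\ref{residual}) gives, for $k\ge2$,
\begin{equation}\label{powers}
 \E\sum_{n\ge0}Y_n^k=\tau^k\int_{[0,1]^k}\varphi(s_1)\cdots\varphi(s_k)\sum_i\lambda_if(i)^kr_i(\tau\Delta(s))\,ds .
\end{equation}
For $k=2$ this is $O(\tau\rho)$, and it equals $2\int_0^\tau\rho(u)\,du$ if $\varphi=\ind_{[0,1]}$.

\emph{The variance.} Since $\E|Y_0|\le C\rho$ and $\E\sum_{n\ge1}|Y_n|\le C\tau$, we get
\[
 \E M^2=\E\sum_nD_n^2=\E\sum_nY_n^2+O(\tau+\rho^2).
\]
In particular $\E M^2$ and $\E A^2$ are $O(\tau\rho)$. Take $\varphi=\ind_{[0,1]}$. Then $V(\tau)=\E M^2+o(\tau\rho)$, which gives the first asymptotic formula. If $\rho(\infty)<\infty$, then $\E D_0^2=o(\tau)$ by (\ref{trunc}), and
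\[
 \E\sum_{n\ge1}D_n^2=\int_0^\tau\sum_i\lambda_i\E_i\Big(f(i)[\theta\wedge u+r_i(u)]+g(\xi_1)-g(i)\Big)^2du\sim\sigma^2\tau
\]
by dominated convergence. The other claims in (i) follow from the concavity of $\rho$ and from $V(t)\le Ct^2$.

\emph{Higher moments.} Return to general $\varphi$. For $p\ge2$ we have $\E|A|^p\le C\tau^{p-1}\rho$, and hence also $\E|M|^p\le C\tau^{p-1}\rho$. By H\"older's inequality,
\[
 |\E A^k-\E M^k|\le C\rho\,(\tau^{k-1}\rho)^{1-1/k}=o(\tau^{k-1}\rho).
\]
Let $M_n=\sum_{l<n}D_l$ and $M^*=\sup_n|M_n|$. Doob's inequality gives $\|M^*\|_p=o(\tau)$. Expand $M^k=\sum_n[(M_n+D_n)^k-M_n^k]$. The terms linear in $D_n$ have mean zero. For $2\le j<k$, (\ref{DY}) and the Cauchy--Schwarz inequality give
\[
 \Big|\E\sum_nM_n^{k-j}D_n^j\Big|\le C\tau^{j-2}\rho\ \E\big[K(\tau)(M^*)^{k-j}\big]=o(\tau^{k-1}\rho).
\]
Finally, for $k\ge3$, the bound $|Y_n|^{k-1}\le C\tau^{k-3}Y_n^2$ gives
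\[
 \E\sum_n|D_n^k-Y_n^k|\le C\tau^{k-2}\rho^2=o(\tau^{k-1}\rho).
\]
Thus $\E A^k$ equals (\ref{powers}) up to $o(\tau^{k-1}\rho)$. The difference $\cum_kA-\E A^k$ is a linear combination of products of at least two moments of order at least two, so it is $O(\tau^{k-2}\rho^2)$. Multiplying by $N\tau^{-k}$ proves the first equality in (\ref{cum}). The second follows from
\begin{equation}\label{dom}
 Nr(\tau y)\le v_\eps/y\qquad(0<y\le1),
\end{equation}
because $1/\Delta$ is integrable for $k\ge3$.
\end{proof}

If $\Lambda$ is regularly varying with index $-\alpha\in(-2,-1)$, then (T2) and the lemma give
\begin{equation}\label{karamata}
 r(t)\sim\frac{t\Lambda(t)}{\alpha-1},\qquad
 \rho(t)\sim\frac{t^2\Lambda(t)}{(\alpha-1)(2-\alpha)},\qquad
 V(t)\sim c^2t^3\Lambda(t),\qquad v_\eps\asymp\kappa .
\end{equation}

\begin{corollary}\label{cor-fdd}
Under condition (b) of Theorem \ref{thm1}, the finite dimensional distributions of $X^\eps/\sqrt\kappa$ converge to those of $cB^H$. Under the hypotheses of Theorem \ref{thm2}\,(i), those of $X^\eps$ converge to those of $J$.
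\end{corollary}

\begin{proof}
By (\ref{karamata}), $\Var X^\eps_t\sim c^2\kappa t^{2H}$. Since the increments are stationary, this determines the limiting covariances. If $\kappa\to\infty$, the cumulants of $X^\eps(\varphi)/\sqrt\kappa$ of order $k\ge3$ are $O(\kappa^{1-k/2})$ and tend to zero. This proves the first claim.

In the second case $N\lambda_ir_i(\tau y)\to\kappa_0w_iy^{1-\alpha}/(\alpha-1)$ for $i\neq\mu$. By (\ref{cum}), (\ref{dom}) and the variance formula, for all $k\ge2$,
\[
 \cum_kX^\eps(\varphi)\to\frac{\kappa_0}{\alpha-1}\sum_{i\neq\mu}w_if(i)^k\int_{[0,1]^k}\varphi(s_1)\cdots\varphi(s_k)\Delta(s)^{1-\alpha}\,ds .
\]
These are the cumulants of $\sum_lu_lJ_{t_l}$, because $\int(u-y)^+\alpha u^{-\alpha-1}du=y^{1-\alpha}/(\alpha-1)$. They are bounded by $C^k$, so the method of moments applies.
\end{proof}

\subsection{A random walk representation}

We construct the agents as follows. For each state $i$, take an i.i.d.\ sequence of pairs with the law of $(\theta,\xi_1)$ under $\Prob_i$. These sequences are independent of each other and of the agents' initial data $(\xi_0^a,T_1^a,\xi_1^a)$. Whenever an agent begins a sojourn in state $i$ at a time $T_n^a$ with $n\ge1$, it uses the first unused pair of the $i$-th sequence. That pair is independent of everything used before, so the agents are independent copies of $x$. Their jump times have absolutely continuous laws, and so almost surely no two agents jump at the same time.

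Let $\zeta^{(i)}_1,\zeta^{(i)}_2,\dots$ be the values of $\zeta$ computed from the $i$-th sequence, and put
\[
 U(s)=\sum_a\sum_{n=1}^{K^a(s)}\zeta_n^a=\sum_i\sum_{k\le\bar K_i(s)}\zeta^{(i)}_k,
 \qquad
 \tilde U(s)=\sum_i\sum_{k\le\lambda_iNs}\zeta^{(i)}_k .
\]
For $1\le\ell\le\infty$ define
\[
 h_\ell(s)=f(x_s)(R_s\wedge\ell)+g(\xi_{K(s)+1}),\qquad
 B_\ell(s)=\sum_af(x^a_s)(R^a_s-\ell)^+ .
\]
Summing over sojourns and using (\ref{residual}), we obtain
\begin{equation}\label{decomp}
 \bar A(s)=U(s)-[B_\ell(s)-B_\ell(0)]-[\bar h_\ell(s)-\bar h_\ell(0)],
 \qquad \Prob^*\{B_\ell(s)\ne0\}\le CNr(\ell).
\end{equation}

\begin{proposition}\label{prop-small}
Consider a sequence of values $\eps\to0$ along which $b\to0$.
\begin{enumerate}
\item[(i)] If $X_1^\eps/b$ is tight, then $v_\eps\to0$.
\item[(ii)] Suppose that $v_\eps\to0$ and that either $X^\eps_1/b$ or $\tilde U(\tau)/(b\tau)$ is tight. Then $X^\eps_t/b-\tilde U(\tau t)/(b\tau)\to0$ in probability for each $t\in[0,1]$.
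\end{enumerate}
Hence the finite dimensional distributions of $X^\eps/b$ converge if and only if $v_\eps\to0$ and those of $\tilde U(\tau\,\cdot)/(b\tau)$ converge. The limit is then a L\'evy process.
\end{proposition}

\begin{proof}
In (i), $X_1^\eps\to0$ in probability, and each agent's contribution is bounded. By (T1) the variance tends to zero, and so does $v_\eps$. We prove (ii) in four steps.

\emph{Step 1: a scale.} The function
\[
 \Phi(y)=N\tau\sum_i\lambda_i\E_i\big[(\zeta/y)^2\wedge1\big]
\]
is continuous and nonincreasing, and it vanishes at infinity. For fixed $y$ it tends to infinity as $\eps\to0$. Choose $\beta_*$ with $\Phi(\beta_*)=\frac12$; then $\beta_*\to\infty$. By (\ref{trunc}), $\Phi(\delta\tau)\le Cv_\eps/\delta^2\to0$ for each $\delta\in(0,1)$, so $\beta_*=o(\tau)$. Put $\beta=\max(\beta_*,b\tau)$. Then $\beta=o(\tau)$ and $\Phi(\beta)\le\frac12$. Since $\sigma^2>0$, it follows that
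\begin{equation}\label{scale}
 N\tau=O(\beta^2),\qquad N\tau\sum_i\lambda_if(i)^2\E_i(\theta\wedge\beta)^2=O(\beta^2),\qquad N\tau\Lambda(\beta)=O(1).
\end{equation}
In particular $N=O(\beta^2/\tau)=o(\beta)$.

\emph{Step 2: the boundary terms.} For each $\delta\in(0,1)$,
\[
 Nr(\beta)\le Nr(\delta\tau)+\delta N\tau\Lambda(\beta)\le v_\eps/\delta+C\delta .
\]
So $Nr(\beta)\to0$. By (\ref{trunc}) and (\ref{scale}),
\[
 \E|\bar h_\beta(s)|\le CN\rho(\beta)\le CN\beta r(\beta)+C\beta^2/\tau=o(\beta).
\]
Thus (\ref{decomp}) with $\ell=\beta$ gives $\bar A(\tau t)=U(\tau t)+o_P(\beta)$.

\emph{Step 3: the random indices.} Let $e_i=\E_i[\zeta\ind_{\{|\zeta|\le\beta\}}]$, which tends to zero, and let $d=N\tau\sum_i\lambda_ie_i$. Consider a fixed window of at most $\delta N\tau$ consecutive indices. The probability that some $|\zeta_k^{(i)}|$ in it exceeds $\beta$ is at most $C\delta$. The truncated variables in it have total variance at most $C\delta\beta^2$. By Kolmogorov's inequality and (\ref{lln}), replacing the upper limit $\bar K_i(\tau t)$ by $\lambda_iN\tau t$ changes $\sum_k(\zeta^{(i)}_k-e_i)$ by $o_P(\beta)$. Therefore
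\[
 U(\tau t)-\tilde U(\tau t)=\sum_ie_i\big(\bar K_i-\pi_i\bar K\big)(\tau t)
 +\Big(\sum_i\pi_ie_i\Big)\Big(\bar K(\tau t)-N\tau t\sum_j\lambda_j\Big)+o_P(\beta).
\]
The second term is $o_P(|d|)$ by (\ref{lln}). For the first, let $u$ solve $u-Pu=\ind_{\{i\}}-\pi_i$. Then
\[
 K_i(s)-\pi_iK(s)=\sum_{n=1}^{K(s)}\big(u(\xi_{n+1})-Pu(\xi_n)\big)+O(1).
\]
The sum has mean zero and variance $O(s)$. Hence $(\bar K_i-\pi_i\bar K)(\tau t)=O_P(\sqrt{N\tau}+N)=O_P(\beta)$. Since $e_i\to0$, we conclude that
\begin{equation}\label{approx}
 \bar A(\tau t)=\tilde U(\tau t)+o_P(\beta+|d|).
\end{equation}

\emph{Step 4: $\beta$ and $d$ are $O(b\tau)$.} With probability at least $\frac12$, no summand of $\tilde U(\tau)$ exceeds $\beta$ in modulus. The sum of the truncated summands has mean $d+o(1)$ and variance at most $\beta^2/2$. So $\Prob^*\{|\tilde U(\tau)-d|\le3\beta\}\ge\frac14$ for small $\eps$. If $|d|/\beta\to\infty$ along a subsequence, then by (\ref{approx}) neither $\tilde U(\tau)/\beta$ nor $\bar A(\tau)/\beta$ is tight, contrary to the hypothesis. Thus $d=O(\beta)$.

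Next suppose that $\beta_*/(b\tau)\to\infty$ along a subsequence. There $\beta=\beta_*$, and $\tilde U(\tau)/\beta\to0$ in probability by (\ref{approx}). By (T3),
\[
 N\tau\,\Prob_i\{|\zeta|>\beta\}\to0,\qquad N\tau\beta^{-2}\Var_i\big(\zeta\ind_{\{|\zeta|\le\beta\}}\big)\to0
\]
for every $i$. Since also $N\tau e_i^2/\beta^2\to0$, we get $\Phi(\beta_*)\to0$, a contradiction. So $\beta=O(b\tau)$, and (\ref{approx}) proves (ii).

The process $\tilde U$ has independent increments, which are stationary up to one summand from each sequence. The truncation in Step 4 also shows that $\limsup_\eps\Prob^*\{|\tilde U(\tau t)|>\eta\beta\}\to0$ as $t\downarrow0$, for each $\eta>0$. Hence any limit has stationary independent increments and is continuous in probability.
\end{proof}

\subsection{The stable and Brownian limits}

Functional convergence requires a bound on the last term in (\ref{decomp}) that is uniform in time.

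\begin{lemma}\label{lem-max}
For $1\le\ell<\infty$,
\[
 \E\sup_{s\le\tau}|\bar h_\ell(s)-\bar h_\ell(0)|\le C\sqrt{N\tau\rho(\ell)} .
\]
If $\rho(\infty)<\infty$, then for $\ell=\infty$ the left side is $o(\sqrt{N\tau})$.
\end{lemma}

\begin{proof}
The process $k(s)=h_\ell(s)-h_\ell(0)$ is centered, by stationarity. Put $\hat\theta_0=T_1\wedge\tau\wedge\ell$ and $\hat\theta_n=\theta_n\wedge\ell$ for $n\geq1$. During the $n$-th sojourn $R_s\wedge\ell$ is nonincreasing, and within $[0,\tau]$ it decreases by at most $\hat\theta_n$.

Define a nondecreasing process $F$ with $F(0)=0$ as follows. During the $n$-th sojourn it grows by $f(\xi_n)^2\hat\theta_n$ times the decrease of $R_s\wedge\ell$. At $T_n$, $n\ge1$, it jumps by $1+f(\xi_n)^2\hat\theta_n^2$. Then
\begin{equation}\label{control}
 |k(s')-k(s)|^2\le C\,(F(s')-F(s))\qquad(0\le s\le s'\le\tau).
\end{equation}
This is immediate if $s$ and $s'$ lie in the same sojourn. If they lie in sojourns $n<n'$, then
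\[
 |k(s')-k(s)|\le C+|f(\xi_n)|(R_s\wedge\ell)+|f(\xi_{n'})|\hat\theta_{n'},
\]
and $R_s\wedge\ell$ is the decrease over $[s,T_{n+1})$, so (\ref{control}) holds again. By (\ref{trunc}), $\E F(\tau)\le C\tau\rho(\ell)$.

Consider the pseudometric $(\sum_a|k^a(s)-k^a(s')|^2)^{1/2}$ on $[0,\tau]$. By (\ref{control}), at most $1+C\bar F(\tau)/u^2$ balls of radius $u$ cover $[0,\tau]$. One ball of radius $D$ suffices, where $D^2=\sum_a\sup_{s\leq\tau}k^a(s)^2\le C\bar F(\tau)$. Using (T4), the inequality $\log(1+y)\le\sqrt y$ and H\"older's inequality, we get
\[
 \E\sup_{s\le\tau}|\bar k(s)|\le C\,\E\big[\bar F(\tau)^{1/4}D^{1/2}\big]
 \le C\,(N\tau\rho(\ell))^{1/4}(\E D^2)^{1/4}.
\]
This proves the first claim. For $\ell=\infty$ and any $y>0$,
\[
 \sup_{s\le\tau}k(s)^2\le C\Big(1+y^2+f(\xi_0)^2(T_1\wedge\tau)^2+\sum_{n=1}^{K(\tau)}f(\xi_n)^2\theta_n^2\ind_{\{\theta_n>y\}}\Big).
\]
If $\rho(\infty)<\infty$, take expectations and let first $\tau\to\infty$ and then $y\to\infty$. This gives $\E D^2=o(N\tau)$, and the second claim follows.
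\end{proof}

\noindent\textsc{Proof of Theorem \ref{thm2} (ii) and (iii) for $\Psi\equiv1$.}
In case (iii), Donsker's theorem for the independent walks, the time change (\ref{lln}) and (T5) show that $U(\tau\,\cdot)/\sqrt{N\tau}$ converges to $\sigma W$. Now apply (\ref{decomp}) and Lemma \ref{lem-max} with $\ell=\infty$.

In case (ii), $\kappa\to0$ implies $\beta=o(\tau)$. We have
\[
 \lambda_i\Prob_i\{\pm\zeta>y\}/\Lambda(y)\to w_i|f(i)|^\alpha\ind_{\{\pm f(i)>0\}}\qquad(i\neq\mu),
\]
and $\zeta$ is bounded in the state $\mu$. By (T5) and (\ref{lln}), the time-changed walks converge in the $J_1$ topology to independent L\'evy processes. These have no common jumps, so $U(\tau\,\cdot)/\beta$ converges to $L_\alpha$ in $J_1$.

Fix $\delta>0$, and let $\ell=\delta\beta$ and $Y_t=(U(\tau t)-B_\ell(\tau t))/\beta$. By (\ref{karamata}), $Nr(\ell)=O(\beta/\tau)\to0$. So, with probability tending to one, no initial sojourn contributes to $B_\ell$. Off this exceptional event, $\sup_t|X^\eps_t/(\eps\beta)-Y_t|$ equals $\beta^{-1}\sup_{s\le\tau}|\bar h_\ell(s)-\bar h_\ell(0)|$. Lemma \ref{lem-max} and (\ref{karamata}) then give
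\begin{equation}\label{close}
 \limsup_{\eps\downarrow0}\Prob^*\Big\{\sup_t\Big|\frac{X^\eps_t}{\eps\beta}-Y_t\Big|>\eta\Big\}\le\frac{C\delta^{1-\alpha/2}}{\eta}.
\end{equation}
For fixed $t$, $Y_t=U(\tau t)/\beta$ with probability tending to one. Letting $\delta\downarrow0$ proves convergence of the finite dimensional distributions.

It remains to bound the modulus $\omega$ of (T6). Call a sojourn \emph{long} if it begins in $(0,\tau]$, its state is not $\mu$, and its length exceeds $\ell$. The expected number of long sojourns is bounded. For each $h>0$, the expected number of those longer than $h\tau$ is $O(N\tau\Lambda(h\tau))\to0$. For small $\eps$, each long sojourn gives $U(\tau\,\cdot)/\beta$ a jump of modulus at least $c_0\delta$, where $c_0=\frac12\min_{i\ne\mu}|f(i)|$. All other jumps have modulus at most $C\delta$.

By $J_1$ tightness, the following event has probability as close to one as we wish when $h$ and then $\eps$ are small. The interval $[0,1)$ splits into half-open intervals longer than $3h$, on each of which $U(\tau\,\cdot)/\beta$ oscillates by less than $c_0\delta$, and all long sojourns are shorter than $h\tau$. On this event the long sojourns start at distinct interior points of the partition, in rescaled time. With their jumps removed, $U(\tau\,\cdot)/\beta$ oscillates by at most $C\delta$ on any interval of length $h$. Up to an error $O(1/\beta)$, a long sojourn contributes to $Y$ the function
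\[
 t\mapsto\beta^{-1}f(\xi_n)\big[\theta_n-(T_{n+1}-\tau t-\ell)^+\big]\ind_{\{T_n\le\tau t\}} .
\]
This function is monotone, and it is constant on either side of $[T_n/\tau,T_{n+1}/\tau]$. An interval of length $h$ meets at most one of these intervals, and $[0,h]$ and $[1-h,1]$ meet none. Hence $\omega(Y,h)\le C\delta$. Since $\omega$ is Lipschitz for the uniform norm, (\ref{close}) and (T6) complete the proof. \hfill$\Box$

\subsection{Proof of the classification theorem}

\noindent\textsc{Proof of Theorem \ref{thm3}.}
Assume that $Z$ is not a L\'evy process. By Proposition \ref{prop-small}, $\liminf b>0$. Each agent's contribution to $X^\eps/b$ is then bounded, so $v_\eps/b^2$ is bounded by (T1). By Lemma \ref{lem-cum}, all moments of $X^\eps(\varphi)/b$ are bounded. They therefore converge to those of the limit, and so do the cumulants. Since $Z$ does not vanish identically, we must have $\Var Z_1>0$ and $b^2\asymp v_\eps$.

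It follows that $V(\tau t)/V(\tau)\to\Var Z_t/\Var Z_1$ for $0<t\le1$. By Lemma \ref{lem-cum}\,(i) and the concavity of $\rho$, this limit lies between $t^2/C$ and $Ct$. By (T2), $V$ is regularly varying with an index $2H\in[1,2]$, and $\Var Z_t=t^{2H}\Var Z_1$.

If $H=1$, stationarity of the increments gives $\Var(Z_t-tZ_1)=0$. This is case (ii).

If $H=\frac12$, then $\rho$ is slowly varying, by Lemma \ref{lem-cum}\,(i) and (T2). Since $\frac12\tau y\,r(\tau y)\le\rho(\tau y)-\rho(\tau y/2)$, we get $Nr(\tau y)/v_\eps\to0$ for each $y\in(0,1]$. By (\ref{cum}) and (\ref{dom}), all cumulants of $Z$ of order at least three vanish. So $Z$ is a multiple of Brownian motion, which we have excluded.

Now let $\frac12<H<1$ and $\alpha=3-2H$. Then $\rho(\infty)=\infty$ and $V(t)\sim2\int_0^t\rho$. Three applications of (T2) show that $\rho$, $r$ and $\Lambda$ are regularly varying, the last with index $-\alpha$. By (\ref{karamata}), $c^2\kappa/b^2\to\Var Z_1$. By (\ref{cum}), $\cum_4(X^\eps_1/b)\asymp\kappa/b^4\asymp b^{-2}$. This cumulant converges, so either $b\to\infty$ or $b$ is bounded. If $b\to\infty$, Corollary \ref{cor-fdd} gives case (iii).

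Suppose that $b$ is bounded. The functions $y\mapsto N\lambda_ir_i(\tau y)$, $i\neq\mu$, are convex and bounded by $C/y$. So every sequence $\eps\to0$ has a subsequence along which $b\to b_0\in(0,\infty)$ and these functions converge on $(0,1)$ to continuous functions $G_i$. By (\ref{cum}), for $k\ge3$,
\[
 \cum_kZ_t=k(k-1)\int_0^t(t-y)y^{k-2}\sum_{i\ne\mu}\Big(\frac{f(i)}{b_0}\Big)^kG_i(y)\,dy .
\]
Differentiating twice at $t=\frac12$, we see that the law of $Z$ determines all moments of order at least three of the measure
\[
 \Theta=\sum_{i\ne\mu}G_i(\tfrac12)\,\delta_{f(i)/b_0}.
\]
This measure has finite support in $\re\setminus\{0\}$, so it does not depend on the subsequence. It is nonzero, because $Nr(\tau/2)\asymp\kappa\asymp1$.

A fixed atom of $\Theta$ must be located at $f(i)/b_0$ for some $i$, so only finitely many values of $b_0$ can occur. Each of them determines the vector $(G_i(\frac12))_i$, since the numbers $f(i)$ are distinct. Therefore the bounded continuous curve
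\[
 \tau\mapsto\big(\lambda_ir_i(\tau/2)/r(\tau/2)\big)_{i\ne\mu}
\]
has finitely many cluster points as $\tau\to\infty$. Its cluster set is connected, so it converges to some $(w_i)$.

If $w_i>0$, then $r_i$ is regularly varying and (T2) gives $\lambda_i\Prob_i\{\theta>t\}/\Lambda(t)\to w_i$. If $w_i=0$, the same conclusion follows from $\Prob_i\{\theta>t\}\le2r_i(t/2)/t$. So the tails are balanced. The support of $\Theta$ is $\{f(i)/b_0:w_i>0\}$, and its largest modulus determines $b_0$. Hence $b$ converges, and $\kappa$ converges to a limit in $(0,\infty)$. Corollary \ref{cor-fdd} now gives case (iv). \hfill$\Box$

\medskip

A fractional Brownian motion with $\frac12<H<1$ falls under none of (i), (ii) and (iv), the process $J$ having a positive fourth cumulant. So (a) implies (b) in Theorem \ref{thm1}. The reverse implication is in Corollary \ref{cor-fdd}.

\section{Approximating integrals with respect to the limit processes}\label{sec-int}

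Let $Z$ be $B^H$ or $J$. Both have a multiple of the covariance of $B^H$. By (T8), the second moment of $\int\varphi\,dZ$ is at most $C\|\varphi\|_{L^{1/H}}^2$ for step functions $\varphi$; for $B^H$ this inequality is due to M\'emin, Mishura and Valkeila \cite{MMV}. The integral thus extends by continuity to $L^{1/H}[0,1]$. For a process $\Psi$ independent of $Z$ we define $\int\Psi\,dZ$ conditionally on $\Psi$. For continuous $\Psi$ this is the limit in probability of Riemann sums, as in \cite{BHS}. Integrals against $L_\alpha$ and $W$ are It\^o integrals.

Integrands with no regularity are handled through the following bound. Let $\gamma(t)=\E[f(x_0)f(x_t)]$, and let a hat denote the Laplace transform of a function on $[0,\infty)$.

\begin{lemma}\label{lem-spec}
If the law of some sojourn time has a nonzero absolutely continuous part, then $|\hat\gamma(z)|\le C\rho(1/|z|)$ whenever $\operatorname{Re}z>0$.
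\end{lemma}

\begin{proof}
Write $\rho=\rho(1/|z|)$. Split the integral defining $\hat r_i(z)$ at $1/|z|$ and integrate by parts on the unbounded piece. This gives $|\hat r_i(z)|\le C\rho$ for $i\ne\mu$. Put
\begin{gather*}
 Q_{ij}=\E_i[e^{-z\theta};\,\xi_1=j],\qquad n_i=\E_i\int_0^\theta e^{-zt}dt=m_i-z\hat r_i(z),\\
 u_j=\E[f(\xi_0)e^{-zT_1};\,\xi_1=j],\qquad y_j=\E_j\int_0^\infty e^{-zt}f(x_t)\,dt,
\end{gather*}
and let $fn$ be the vector with entries $f(i)n_i$. Conditioning on the first jump gives
\[
 \hat\gamma(z)=\hat r(z)+u\cdot y,\qquad (I-Q)y=fn .
\]
Both $|u|$ and $|n|$ are at most $C\min(1,1/|z|)$. Since $\sum_i\lambda_if(i)m_i=0$,
\begin{equation}\label{cancel}
 \sum_ju_j=\sum_i\lambda_if(i)n_i=-z\sum_i\lambda_if(i)\hat r_i(z)=O(|z|\rho).
\end{equation}

Suppose first that $|z|\le\delta$, with $\delta$ small. Write $y=y_0\ind+y'$, where $\ind$ is the vector of ones and $\pi\cdot y'=0$. As $(I-Q)\ind=zn$ and $Q=P+O(|z|)$,
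\[
 y_0zn+(I-P)y'=fn+O(|z||y'|).
\]
Take the scalar product with $\pi$. By (\ref{cancel}), and since $\pi\cdot n\to\pi\cdot m>0$ as $z\to0$, we get $|y_0|\le C(\rho+|y'|)$. The matrix $I-P$ is injective on $\{\pi\cdot y'=0\}$, so $|y'|\le C(1+|z|\rho+|z||y'|)$. Since $|z|\rho\le r(0)$, this yields $|y'|\le C$ and $|y_0|\le C\rho$ for small $\delta$. By (\ref{cancel}) again, $|u\cdot y|\le C(|z|\rho^2+1)\le C\rho$.

Now let $|z|\ge\delta$. We always have $|Q_{ij}|\le p_{ij}$. By the hypothesis and the Riemann--Lebesgue lemma, some entry with $p_{ij}>0$ satisfies $|Q_{ij}|\le(1-\eta)p_{ij}$, with $\eta>0$ independent of $z$. Since $P$ is irreducible, $Q$ is dominated entrywise by a fixed matrix of spectral radius less than one. So $(I-Q)^{-1}$ is bounded, and $|u\cdot y|\le C|z|^{-2}\le C\rho$.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{thm1} and of Theorem \ref{thm2} (i).}
Put $Z^\eps=X^\eps/\sqrt\kappa$. By independence and dominated convergence it suffices to treat a deterministic path $\Psi=\varphi$. Let $\frac12<H'<H<H''<1$, with $H'$ close to $H$. Potter's bound (T2), together with $\rho(t)\le r(0)t$ for small arguments, gives
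\begin{equation}\label{potter}
 \rho(\tau u)\le C\rho(\tau)\max\big(u^{2H'-1},u^{2H''-1}\big)\qquad(u>0,\ \tau\geq1).
\end{equation}
Recall also that $v_\eps\asymp\kappa$.

Assume (A1). By Lemma \ref{lem-cum}\,(i) and (\ref{potter}), $\|Z^\eps_t-Z^\eps_s\|_2\le C|t-s|^{H'}$. So $Z^\eps$ is a H\"older path in $L^2(\Omega)$, uniformly in $\eps$. We may assume $q\geq1$. Choose $q'\in(q,1/(1-H))$ and $H'>1-1/q'$. Young's inequality (T7) gives
\begin{equation}\label{b1}
 \Big\|\int_s^t\varphi\,dZ^\eps\Big\|_2\le C\|\varphi\|_{[q']}\,|t-s|^{H'} .
\end{equation}
The function $\varphi$ has one-sided limits. It is therefore a uniform limit of step functions obtained by sampling it, and these have no larger $q$-variation. By interpolation they converge to $\varphi$ in the norm $\|\cdot\|_{[q']}$.

Assume (A2), and take $H'\geq1/p$. Let $\varphi$ be bounded, with Fourier transform $\tilde\varphi$. By Lemma \ref{lem-spec}, for each $\eta>0$ the Fourier transform of $t\mapsto\gamma(\tau|t|)e^{-\eta|t|}$ at frequency $\nu$ is bounded by $C\tau^{-1}\rho(\tau/|\nu|)$. Apply Parseval's identity and let $\eta\downarrow0$. With (\ref{potter}) and (T8) this gives
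\begin{align*}
 \Var\int_0^1\varphi\,dZ^\eps&=\frac N\kappa\iint\varphi(s)\varphi(t)\gamma(\tau|t-s|)\,ds\,dt\\
 &\le C\int|\tilde\varphi(\nu)|^2\big(|\nu|^{1-2H'}+|\nu|^{1-2H''}\big)\,d\nu\le C\|\varphi\|^2_{L^{1/H'}} .
\end{align*}
By density this holds for all $\varphi\in L^{1/H'}[0,1]$. In particular,
\begin{equation}\label{b2}
 \E\Big(\int_s^t\varphi\,dZ^\eps\Big)^2\le C\Big(\int_s^t|\varphi|^{1/H'}\Big)^{2H'},
\end{equation}
and step functions are dense in $L^{1/H'}$.

In both cases $\varphi$ can be approximated by step functions so that the error in $\int_0^t\varphi\,dZ^\eps$ is small in $L^2$, uniformly in $\eps$. The approximation also converges in $L^{1/H}$, so the same is true of the limiting integral. Corollary \ref{cor-fdd} now gives convergence of the finite dimensional distributions. Since $2H'>1$, tightness follows from (\ref{b1}) or (\ref{b2}) and (T9). \hfill$\Box$

\medskip

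\noindent\textsc{Proof of Theorem \ref{thm2} (ii) and (iii).}
We integrate by parts, as in \cite{BHS}. Let $Z^\eps$ be the normalized process and $Z$ its limit, as found in Section \ref{sec-limit}. Along any sequence $\eps\to0$, realize the convergence almost surely on one factor of a product space, with $\Psi$ on the other factor. Then
\[
 \int_0^t\Psi\,dZ^\eps=\Psi_tZ^\eps_t-\int_0^tZ^\eps\,d\Psi .
\]
Condition on the first factor. The paths $Z^\eps$ are uniformly bounded and converge to $Z$ outside a countable set. Since $\Psi$ is continuous, dominated convergence for stochastic integrals shows that the last integral converges to $\int_0^tZ_{s-}\,d\Psi_s$ uniformly in probability. Multiplication by a continuous path, and addition of paths converging uniformly to a continuous path, preserve both $M_1$ convergence and uniform convergence \cite[Sections 12.7 and 13.3]{Whitt}. The limit is thus $\Psi Z-\int Z_-\,d\Psi$. This equals $\int\Psi\,dZ$, because $[\Psi,Z]=0$ by independence and the continuity of $\Psi$. \hfill$\Box$

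\medskip

We end by showing that the inequality in (A1) must be strict.

\begin{example}\label{ex}
Let $E=\{0,1\}$ and let the two states alternate. Active periods have length $1$. Inactive periods take odd integer values, with $\Prob_0\{\theta>t\}\sim t^{-\alpha}/\log t$. Then $\kappa\asymp N\tau^{2H-2}/\log\tau$, and we choose $N$ so that $\kappa\to\infty$. Let
\[
 \Psi_s=\sum_{k\ge1}2^{-k(1-H)}\cos(2^k\pi s).
\]
This function is H\"older continuous of order $1-H$, so it has finite $q$-variation for $q=1/(1-H)$.

All active periods of an agent begin at points of $\vartheta+2\mathbb Z$, for a random phase $\vartheta$. Put $\chi=e^{\mathrm{i}\pi\vartheta}$. A time shift by $s$ multiplies $\chi$ by $e^{-\mathrm{i}\pi s}$. By stationarity, $\E\chi=0$ and
\[
 \E[f(x_s)\chi]=e^{\mathrm{i}\pi s}\,\E[x_0\chi],\qquad \E[x_0\chi]=\mu\int_{-1}^0e^{\mathrm{i}\pi u}du\ne0 .
\]
For $\tau=2^k$ the Cauchy--Schwarz inequality gives
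\[
 \Var\int_0^1\Psi\,dX^\eps\ge N\,|\E[x_0\chi]|^2\,\Big|\int_0^1\Psi_se^{\mathrm{i}\pi\tau s}ds\Big|^2
 =\tfrac14|\E[x_0\chi]|^2\,N\tau^{2H-2}.
\]
So the variance of $\kappa^{-1/2}\int_0^1\Psi\,dX^\eps$ is unbounded. By (T1) these variables are not tight. The example also shows that the condition on the sojourn times in (A2) cannot be dropped.
\end{example}

\section{Conclusion \& Discussion}

In this model a fractional price limit is equivalent to two conditions: the weighted tail $\Lambda$ varies regularly, and the expected number of sojourns outside the mean state that are longer than the trading period tends to infinity. With such tails, balanced across states, a smaller market gives a Telecom limit or a stable limit with independent increments. Long inactive periods alone do not produce long memory in prices. They have no such effect when the mean order rate is zero and the active periods have finite variance.

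Some questions remain. We have not treated the endpoint $p=1/H$ in (A2). For the stable and Brownian limits we have kept the assumption that $\Psi$ is a continuous semimartingale. Finally, our agents are independent. It would be of interest to know whether the same threshold governs markets with feedback from prices to orders, such as those of \cite{BHS2}.

\appendix
\section{Standard results used in the proofs}

\begin{enumerate}
\item[(T1)] Let $Y$ be a finite sum of independent centered variables bounded by $C$, with variance $v$. Then $\E Y^4\le3v^2+C^2v$, and the Paley--Zygmund inequality gives $\Prob\{Y^2\ge v/2\}\ge v/(12v+4C^2)$. So a tight family of such sums has bounded variances, and convergence to zero in probability implies that the variances tend to zero.

\item[(T2)] (\cite[Sections 1.4, 1.5 and 1.7]{BGT}) A positive measurable function $V$ is regularly varying if $V(\tau t)/V(\tau)$ has a positive finite limit for each $t\in(0,1]$. Let $u\geq0$ be monotone and let $a>0$. Then $\int_0^tu$ varies regularly with index $a$ if and only if $u$ does with index $a-1$, and in that case $tu(t)\sim a\int_0^tu$. Likewise $\int_t^\infty u$ varies regularly with index $-a$ if and only if $u$ does with index $-a-1$, and in that case $tu(t)\sim a\int_t^\infty u$. If $u$ varies regularly with index $a$ and is bounded above and away from zero on compact subsets of $[1,\infty)$, then $u(s)/u(t)\le C_\delta\max\{(s/t)^{a-\delta},(s/t)^{a+\delta}\}$ for $s,t\ge1$ and $\delta>0$.

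\item[(T3)] (\cite[Chapter 5]{Kallenberg}) If the row sums of a null array of independent variables $Y_{nk}$ tend to zero in probability, then $\sum_k\Prob\{|Y_{nk}|>1\}\to0$ and $\sum_k\Var(Y_{nk}\ind_{\{|Y_{nk}|\le1\}})\to0$.

\item[(T4)] (Symmetrization and Dudley's bound \cite[Sections 2.2 and 2.3]{vdVW}) Let $k^1,\dots,k^N$ be independent centered c\`adl\`ag processes on $[0,\tau]$ that vanish at $0$. Let $n(u)$ be the covering number of $[0,\tau]$ by balls of radius $u$ in the pseudometric $(\sum_a|k^a(s)-k^a(s')|^2)^{1/2}$. Then $\E\sup_s|\sum_ak^a(s)|\le C\,\E\int_0^\infty\sqrt{\log n(u)}\,du$.

\item[(T5)] (\cite{Sk57}, \cite[Sections 4.5 and 13.2]{Whitt}) Let $\Lambda$ vary regularly with index $-\alpha\in(-2,-1)$, and let $n\Lambda(\beta_n)\to1$. Let $\zeta_k$ be i.i.d.\ and centered, with $\Prob\{\pm\zeta_1>y\}/\Lambda(y)\to c_\pm\ge0$. Then $\beta_n^{-1}\sum_{k\le nt}\zeta_k$ converges in $J_1$ to the centered L\'evy process without Gaussian part whose L\'evy measure has tails $c_\pm y^{-\alpha}$. Convergence in $J_1$ is preserved under nondecreasing random time changes that converge uniformly in probability to $t\mapsto\lambda t$, $\lambda>0$.

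\item[(T6)] (\cite{Sk56}) Let $\omega(y,h)$ be the largest of the oscillations of $y$ on $[0,h]$ and on $[1-h,1]$, and of the distances from $y(t_2)$ to the segment joining $y(t_1)$ and $y(t_3)$, for $t_1<t_2<t_3\le t_1+h$. Suppose that the finite dimensional distributions of $Y^n$ converge to those of a L\'evy process, and that $\lim_{h\downarrow0}\limsup_n\Prob\{\omega(Y^n,h)>\eta\}=0$ for all $\eta>0$. Then $Y^n$ converges in $M_1$.

\item[(T7)] (\cite{Young}; the vector case follows by duality) For $q\geq1$ let $\|\varphi\|_{[q]}$ be the sum of the supremum norm and the $q$-variation seminorm. If a path $Y$ in a Banach space satisfies $\|Y_t-Y_s\|\le|t-s|^a$ and $a+1/q>1$, then $\|\int_s^t\varphi\,dY\|\le C\|\varphi\|_{[q]}|t-s|^a$.

\item[(T8)] (Hardy--Littlewood--Sobolev \cite[Theorem 4.3]{LL}) For $\frac12<a<1$,
\[
 \int|\tilde\varphi(\nu)|^2|\nu|^{1-2a}d\nu=C_a\iint\varphi(s)\varphi(t)|s-t|^{2a-2}\,ds\,dt\le C\|\varphi\|_{L^{1/a}}^2 .
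\]

\item[(T9)] (\cite[Theorem 12.3]{Billingsley}) Continuous processes $Y^n$ with $Y^n_0=0$ are tight in $C[0,1]$ if $\E|Y^n_t-Y^n_s|^2\le|F(t)-F(s)|^a$ for some $a>1$ and some continuous nondecreasing function $F$.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BHS} E. Bayraktar, U. Horst and R. Sircar, A limit theorem for financial markets with inert investors, \emph{Math. Oper. Res.} 31 (2006), 789--810. arXiv:math/0703831.
\bibitem{BHS2} E. Bayraktar, U. Horst and R. Sircar, Queueing theoretic approaches to financial price fluctuations, arXiv:math/0703832 (2007).
\bibitem{Billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, Wiley, 1968.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Cinlar} E. \c{C}inlar, Markov renewal theory: a survey, \emph{Management Sci.} 21 (1975), 727--752.
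\bibitem{Daley} D. J. Daley, The Hurst index of long-range dependent renewal processes, \emph{Ann. Probab.} 27 (1999), 2035--2041.
\bibitem{DRV} D. J. Daley, T. Rolski and R. Vesilo, Long-range dependence in a Cox process directed by a Markov renewal process, \emph{J. Appl. Math. Decis. Sci.} (2007), Article 83852.
\bibitem{DK} C. Dombry and I. Kaj, The on-off network traffic model under intermediate scaling, \emph{Queueing Syst.} 69 (2011), 29--44. arXiv:1008.2472.
\bibitem{GK} R. Gaigalas and I. Kaj, Convergence of scaled renewal processes and a packet arrival model, \emph{Bernoulli} 9 (2003), 671--703.
\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.
\bibitem{KT} I. Kaj and M. S. Taqqu, Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach, \emph{Progr. Probab.} 60 (2008), 383--427.
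\bibitem{Kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{LPS} R. Leipus, V. Pilipauskait\.e and D. Surgailis, Aggregation of network traffic and anisotropic scaling of random fields, arXiv:2112.01893 (2021).
\bibitem{Lepingle} D. L\'epingle, La variation d'ordre $p$ des semi-martingales, \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 295--316.
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{MMV} J. M\'emin, Yu. Mishura and E. Valkeila, Inequalities for the moments of Wiener integrals with respect to a fractional Brownian motion, \emph{Statist. Probab. Lett.} 51 (2001), 197--206.
\bibitem{MRRS} T. Mikosch, S. Resnick, H. Rootz\'en and A. Stegeman, Is network traffic approximated by stable L\'evy motion or fractional Brownian motion?, \emph{Ann. Appl. Probab.} 12 (2002), 23--68.
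\bibitem{MS} T. Mikosch and G. Samorodnitsky, Scaling limits for cumulative input processes, \emph{Math. Oper. Res.} 32 (2007), 890--918.
\bibitem{PC} A. Pedicone and F. Cinque, Weak convergence of the integral of semi-Markov processes, arXiv:2505.13274 (2025).
\bibitem{RvdB} S. Resnick and E. van den Berg, Weak convergence of high-speed network traffic models, \emph{J. Appl. Probab.} 37 (2000), 575--597.
\bibitem{Sk56} A. V. Skorohod, Limit theorems for stochastic processes, \emph{Theory Probab. Appl.} 1 (1956), 261--290.
\bibitem{Sk57} A. V. Skorohod, Limit theorems for stochastic processes with independent increments, \emph{Theory Probab. Appl.} 2 (1957), 138--171.
\bibitem{TWS} M. S. Taqqu, W. Willinger and R. Sherman, Proof of a fundamental result in self-similar traffic modeling, \emph{Comput. Commun. Rev.} 27 (1997), 5--23.
\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
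\bibitem{Whitt} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.
\bibitem{Young} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}

\end{document}
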